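\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Contractible edges in $k$-connected graphs of large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kriesell conjectured that, for some constant $c$, every $k$-connected graph of average degree at least $ck^2$ has an edge whose contraction leaves a $k$-connected graph. We prove this conjecture and determine the threshold up to a linear error term.

We first show that, for $k\geq 2$, a $k$-connected graph on $n\geq k+2$ vertices has fewer than $\binom k2 n$ non-contractible edges. The coefficient $\binom k2$ is best possible for every $k$. For $k\geq 3$, it follows that average degree $k(k-1)$ forces a contractible edge.

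Let $f(k)$ be the supremum of the average degrees of $k$-connected graphs without contractible edges. We then show that $f(k)=k^2-2k^{3/2}+O(k)$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and terms not defined here are used as in \cite{Bondy}.

We write $V(G)$, $E(G)$, $\delta(G)$ and $\kappa(G)$ for the vertex set, edge set, minimum degree and connectivity of a graph $G$. The {\it average degree} of $G$ is $2|E(G)|/|V(G)|$. An edge of a $k$-connected graph is {\it contractible} if its contraction yields a $k$-connected graph, and {\it non-contractible} otherwise. A $k$-connected graph with at least $k+2$ vertices and no contractible edge is {\it contraction-critical}.

In 1961, Tutte \cite{Tutte} showed that every $3$-connected graph other than $K_4$ has a contractible edge. For each $k\geq 4$, however, there are infinitely many contraction-critical $k$-connected graphs. Those with $k=4$ were characterized by Fontet \cite{Fontet} and Martinov \cite{Martinov}. For general $k$, one looks for conditions that force a contractible edge. In 1981, Thomassen \cite{Thomassen} proved that being triangle-free is such a condition, and in 1991, Egawa found a minimum degree condition.

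\begin{theorem}[\upshape Egawa~\cite{Egawa}]\label{egawa}
For $k\geq 4$, every $k$-connected graph $G$ with $\delta(G)\geq\lfloor 5k/4\rfloor$ has a contractible edge.
\end{theorem}

The proof of Theorem \ref{egawa} finds a vertex of small degree in a contraction-critical graph, and it does not bound the number of edges. For $k\geq 4$, let $f(k)$ denote the supremum of the average degrees of contraction-critical $k$-connected graphs. In 2006, Kriesell proved that $f(k)$ is finite.

\begin{theorem}[\upshape Kriesell~\cite{Kriesell}]\label{kriesell}
There is a constant $c$ such that $f(k)\leq ck^2\log k$ for all $k\geq 4$.
\end{theorem}

He also gave examples showing that $f(k)$ grows at least quadratically, and conjectured that the logarithmic factor can be removed. See also his survey \cite{Survey}.

\begin{conjecture}[\upshape Kriesell~\cite{Kriesell,Survey}]\label{conj}
There is a constant $c$ such that, for all $k\geq 4$, every $k$-connected graph of average degree at least $ck^2$ has a contractible edge.
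\end{conjecture}

A related problem is to count non-contractible edges. For $k=3$, Egawa, Ota, Saito and Yu \cite{EOSY} showed that their maximum number in a graph of order $n$ is $3n-\Theta(\sqrt n)$, and they determined it exactly for infinitely many $n$.

Contractible edges also occur in the study of connectivity keeping subgraphs, since deleting both ends of such an edge lowers the connectivity by at most one. Recently, Ma, Liu, Zhang and Hong \cite{Ma} obtained sharp results on connectivity keeping paths in triangle-free graphs. One of their main tools is that every vertex of a $(k+1)$-connected triangle-free graph lies on an edge $uv$ with $\kappa(G-\{u,v\})\geq k$.

In this paper, we prove Conjecture \ref{conj} with $c=1$. It is a consequence of the following bound, which extends the leading term in \cite{EOSY} to all $k$.

\begin{theorem}\label{count}
Let $k\geq 2$, and let $G$ be a $k$-connected graph on $n\geq k+2$ vertices. Then $G$ has fewer than $\binom k2 n$ non-contractible edges. In particular, for $k\geq 3$, every $k$-connected graph of average degree at least $k(k-1)$ has a contractible edge.
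\end{theorem}

Our second result shows that $c=1$ is optimal, and gives the next term of $f(k)$.

\begin{theorem}\label{threshold}
For every integer $k\geq 100$,
\[
k^2-2k^{3/2}\leq f(k)\leq k^2-2k^{3/2}+40k .
\]
\end{theorem}

The coefficient $\binom k2$ in Theorem \ref{count} is sharp for each $k\geq 2$. Let $p\geq k$ be a prime, and apply Lemma \ref{glue} below to $J=K_{k+1}$ and a set $C$ of $k$ of its vertices. The resulting graph is $k$-connected and has $p^2+kp$ vertices. The $p^2$ copies of $C$ are edge-disjoint cliques, and each is the neighborhood of a vertex of degree $k$. Hence at least $\binom k2p^2$ edges are non-contractible, and $p$ can be arbitrarily large.

Our proofs use a crossing step as in \cite{Ma}. In \cite[Lemma 3.2]{Ma}, attention is restricted to fragments that avoid a fixed clique, and two cutsets are crossed to obtain a new cutset that still contains an edge of the required kind. Such crossing arguments go back to Mader \cite{Mader} and earlier. We apply this step to all edges at once, using fragments that avoid a fixed vertex and its neighbors. Combined with the standard argument on maximal laminar families from network design (see Jain \cite{Jain}), it puts almost all non-contractible edges into the neighborhoods of a laminar family. In \cite[Proposition 4.2]{Ma}, a path is slid forward until an extremal choice is contradicted. We slide a pair of vertices along two disjoint paths in a similar way, and this gives the exact coefficient in Theorem \ref{count}. Apart from Menger's theorem, no earlier result on connectivity is needed.

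Section \ref{prelim} contains notation and three lemmas. Theorem \ref{count} is proved in Section \ref{sec:count}, and Theorem \ref{threshold} in Section \ref{sec:threshold}.

\section{Preliminaries}\label{prelim}

Throughout, $k\geq 2$ is an integer, $\gamma=\binom k2$, and $[a]=\{1,\dots,a\}$. A {\it pair} is a set of two vertices, and we regard edges as pairs. Unless stated otherwise, $G$ is a $k$-connected graph on $n\geq k+2$ vertices.

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$ and $\bar X=V(G)\setminus N[X]$. If $X$ and $\bar X$ are both nonempty, then $|N(X)|\geq k$. A set $F$ is a {\it fragment} if $F$ and $\bar F$ are nonempty and $|N(F)|=k$. A fragment $F$ {\it covers} an edge if both ends of the edge lie in $N(F)$. A family of fragments covers an edge if one of its members does.

A {\it $k$-cutset} is a set $S$ of $k$ vertices such that $G-S$ is disconnected. Every component of $G-S$ is then a fragment with neighborhood $S$. Since $n\geq k+2$, an edge is non-contractible if and only if it is contained in a $k$-cutset. For each non-contractible edge $g$, fix one $k$-cutset $S_g$ containing it. For $r\in V(G)$, define
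\[
E_r=\{g: g\text{ is non-contractible and } r\in S_g\},\qquad
\cF_r=\{F: F\text{ is a fragment and } r\in\bar F\}.
\]
Each non-contractible edge belongs to $E_r$ for exactly $k$ vertices $r$.

Two sets {\it cross} if they intersect and neither contains the other. A family of sets is {\it laminar} if no two of its members cross. The {\it children} of a member $L$ of a laminar family are the maximal members properly contained in $L$. They are pairwise disjoint.

\begin{lemma}\label{cross}
If $F,F'\in\cF_r$ intersect, then $F\cap F'$ and $F\cup F'$ belong to $\cF_r$. Moreover, every edge covered by $F$ is covered by $F\cap F'$ or by $F\cup F'$.
\end{lemma}
\begin{proof}
Let $S=N(F)$ and $S'=N(F')$, and put
\[
X=(S\cap F')\cup(S\cap S')\cup(S'\cap F),\qquad
Y=(S\cap\overline{F'})\cup(S\cap S')\cup(S'\cap\bar F).
\]
Then $N(F\cap F')\subseteq X$, $N(F\cup F')\subseteq Y$ and $|X|+|Y|=|S|+|S'|=2k$. The sets $F\cap F'$ and $F\cup F'$ are nonempty, and their closed neighborhoods avoid $r$. So each of them has at least $k$ neighbors. Hence both lie in $\cF_r$, with $N(F\cap F')=X$ and $N(F\cup F')=Y$.

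No edge joins $F'$ to $\overline{F'}$. An edge contained in $S$ is therefore contained in $S\setminus\overline{F'}\subseteq X$ or in $S\setminus F'\subseteq Y$.
\end{proof}

\begin{lemma}\label{laminar}
For every $r\in V(G)$, there is a laminar family $\cL_r\subseteq\cF_r$ that covers all non-contractible edges outside $E_r$.
\end{lemma}
\begin{proof}
Let $\cL_r$ be a maximal laminar subfamily of $\cF_r$, and let $g\notin E_r$ be non-contractible. A component of $G-S_g$ not containing $r$ belongs to $\cF_r$ and covers $g$. Among the members of $\cF_r$ that cover $g$, choose $F$ crossing as few members of $\cL_r$ as possible.

Suppose that $F$ crosses some $L\in\cL_r$. Consider a member $L'\in\cL_r$ that does not cross $F$. It does not cross $L$ either. If $L'$ contains one of $F$ and $L$, then it meets the other without being contained in it, and so $L'\supseteq F\cup L$. Otherwise, $L'$ is contained in or disjoint from each of $F$ and $L$. In both cases, $L'$ crosses neither $F\cap L$ nor $F\cup L$. The set $L$ itself crosses neither of them. Thus each of $F\cap L$ and $F\cup L$ crosses fewer members of $\cL_r$ than $F$ does. By Lemma \ref{cross}, this contradicts the choice of $F$.

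So $F$ crosses no member of $\cL_r$, and $F\in\cL_r$ by maximality.
\end{proof}

The last lemma of this section is used for the constructions.

\begin{lemma}\label{glue}
Let $J$ be a $k$-connected graph, let $C\subseteq V(J)$ with $|C|=h\geq k$, and let $p\geq h$ be a prime. Then there is a $k$-connected graph of order $p^2(|V(J)|-h)+hp$ that is the union of $p^2$ edge-disjoint copies of $J$, and in which each copy of a vertex of $V(J)\setminus C$ belongs to only one copy of $J$.
\end{lemma}
\begin{proof}
Label the vertices of $C$ by $1,\dots,h$, and call the elements of $[h]\times\mathbb Z_p$ {\it points}. For each $(a,b)\in\mathbb Z_p^2$, take a new copy of $J$ and identify its vertex $i\in[h]$ with the point $(i,ai+b)$. Two points with different first coordinates lie in exactly one common copy, and two distinct points with the same first coordinate lie in none. So the copies are edge-disjoint, and the order is as stated.

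Delete a set $S$ of fewer than $k$ vertices. Each copy of $J$ stays connected and still contains a point. Hence any two remaining points with different first coordinates are in the same component. For each $i\in[h]$, there are $(h-1)p\geq k$ points whose first coordinate is not $i$, and one of them remains. Thus all remaining points lie in one component, and so do all remaining vertices.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{sec:count}

\begin{lemma}\label{slide}
Let a fragment $L$ be the disjoint union of fragments $L_1,\dots,L_c$. Then at most $(c-1)\gamma$ edges meet $L$ and are covered by one of $L_1,\dots,L_c$.
\end{lemma}
\begin{proof}
At most $c\gamma$ pairs are contained in one of $N(L_1),\dots,N(L_c)$. It suffices to find $\gamma$ of these pairs that are not edges meeting $L$.

By Menger's theorem, there are $k$ disjoint paths from $N(L_1)$ to $N(L)$, some of which may be single vertices. Let $P$ and $Q$ be two of them. Choose $x\in V(P)$ and $y\in V(Q)$ such that $\{x,y\}\subseteq N(L_i)$ for some $i$, with the sum of the positions of $x$ on $P$ and $y$ on $Q$ as large as possible. Such a choice exists because both paths start in $N(L_1)$.

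Suppose that $xy$ is an edge meeting $L$. By symmetry, assume $x\in L_j$ for some $j$. Then $y\in N[L_j]$. Since $P$ ends outside $L$, there is a first vertex $x'$ after $x$ on $P$ that is not in $L_j$. We have $x'\in N(L_j)$. If $y\in N(L_j)$, let $y'=y$. If $y\in L_j$, let $y'$ be the first vertex after $y$ on $Q$ that is not in $L_j$. In either case $\{x',y'\}\subseteq N(L_j)$, which contradicts the choice of $x$ and $y$.

So $\{x,y\}$ is not an edge meeting $L$. The $\gamma$ choices of $\{P,Q\}$ give distinct pairs, as the paths are disjoint.
\end{proof}

\begin{lemma}\label{cover}
A laminar family $\cL$ of fragments covers at most $\gamma\,|\bigcup\cL|$ edges.
\end{lemma}
\begin{proof}
For $L\in\cL$, let $\psi(L)$ be the number of edges that meet $L$ and are covered by a member of $\cL$ contained in $L$. We show by induction on $|L|$ that
\begin{equation}\label{psi}
\psi(L)\leq\gamma(|L|-1).
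\end{equation}
Let $L_1,\dots,L_c$ be the children of $L$, where $c\geq 0$. An edge counted by $\psi(L)$ is not covered by $L$, so it is covered by a member contained in some $L_i$. It then lies in $N[L_i]$, and hence it is counted by $\psi(L_i)$ or covered by $L_i$. Let $m'$ be the number of edges that meet $L$ and are covered by a child of $L$. By induction,
\[
\psi(L)\leq\sum_{i=1}^c\psi(L_i)+m'\leq\gamma\sum_{i=1}^c|L_i|-c\gamma+m'.
\]
If $\sum_i|L_i|\leq|L|-1$, then \eqref{psi} follows from $m'\leq c\gamma$. Otherwise the children partition $L$, and \eqref{psi} follows from Lemma \ref{slide}.

An edge covered by a member contained in $L$ either meets $L$ or lies in $N(L)$. There are thus at most $\psi(L)+\gamma\leq\gamma|L|$ such edges. Summing over the maximal members of $\cL$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $m$ be the number of non-contractible edges of $G$, and let $r\in V(G)$. No member of $\cF_r$ contains $r$ or a neighbor of $r$, and $r$ has degree at least $k$. Hence $|\bigcup\cL_r|\leq n-k-1$, and Lemmas \ref{laminar} and \ref{cover} give
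\[
m-|E_r|\leq\gamma(n-k-1).
\]
Since $\sum_r|E_r|=km$, summing over all $r$ yields $(n-k)m\leq\gamma n(n-k-1)$. Therefore $m<\gamma n$.

If $k\geq 3$, then a graph of average degree at least $k(k-1)$ has $n\geq k+2$ vertices and at least $\gamma n$ edges. This gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{threshold}}\label{sec:threshold}

We begin with the upper bound. The first step is to show that large fragments cover only $O(kn)$ edges.

\begin{lemma}\label{large}
Let $\cL$ be a laminar family of fragments, each having more than $k$ vertices. Then there is a family $\cT$ of at most $3n/k$ vertex sets, each of size less than $2k$, such that for every $L\in\cL$, the set $N(L)$ is contained in a member of $\cT$.
\end{lemma}
\begin{proof}
The members without children are disjoint, so there are at most $n/k$ of them. Consequently, at most $n/k$ members have two or more children. Partition $\cL$ into chains $L_1\subset\dots\subset L_t$ such that $L_i$ is the only child of $L_{i+1}$ for $i<t$, and the number of children of $L_1$ is not one. There are at most $2n/k$ chains. If $x\in L_t\setminus L_1$, then the smallest member of $\cL$ containing $x$ belongs to this chain. So the sets $L_t\setminus L_1$ of different chains are disjoint.

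Divide each chain into groups according to the value of $\lfloor|L_i\setminus L_1|/k\rfloor$. A chain has at most $1+|L_t\setminus L_1|/k$ groups, so there are at most $3n/k$ groups in all. Let $A$ and $B$ be the smallest and the largest member of a group. Then $|B\setminus A|<k$, and every member $L$ of the group satisfies $N(L)\subseteq(B\setminus A)\cup N(B)$. The sets $(B\setminus A)\cup N(B)$ form the required family.
\end{proof}

Most of the edges of a dense contraction-critical graph must therefore lie in neighborhoods of small fragments. The edges leaving these fragments must be covered as well, and this forces the neighborhoods to overlap. The next proof measures the resulting loss.

\begin{proposition}\label{upper}
For $k\geq 4$, every contraction-critical $k$-connected graph has average degree at most $k^2-2k^{3/2}+40k$.
\end{proposition}
\begin{proof}
Let $G$ be such a graph, with $n$ vertices and $e$ edges. Since $2k^{3/2}\leq k^2/2+2k$, we may assume that $n\geq k^2/2$.

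Give weight $k$ to each edge with an end of degree $k$, and weight $1$ to every other edge. By Theorem \ref{count}, the total weight is at most $\gamma n+k^2n\leq 3k^2n/2$. Each edge lies in exactly $k$ of the sets $E_r$. So we can fix a vertex $r$ for which $E_r$ has weight at most $3k^3/2\leq 3kn$. Thus
\begin{equation}\label{root}
|E_r|\leq 3kn,\ \text{ and at most $3n$ edges of $E_r$ have an end of degree $k$.}
\end{equation}
The family $\cL_r$ of Lemma \ref{laminar} covers all edges outside $E_r$. Apply Lemma \ref{large} to its members with more than $k$ vertices, and let $\cT$ be the resulting family. Let $\cM$ consist of the maximal sets among the members of $\cL_r$ with at most $k$ vertices. These sets are pairwise disjoint. Members of $\cM$ and members of $\cT$ are treated as different objects even if they coincide as sets.

Put $U=\bigcup\cM$ and $H=V(G)\setminus U$. For $M\in\cM$, let
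\[
C_M=N(M)\cap H,\qquad \alpha_M=\frac{|N(M)\cap U|}{k}.
\]
Then $0\leq\alpha_M\leq 1$ and $|C_M|=k(1-\alpha_M)$. Let $D=\{v:\{v\}\in\cM\}$. Every $v\in D$ has degree $k$, and we write $C_v$ and $\alpha_v$ for $C_{\{v\}}$ and $\alpha_{\{v\}}$. Let $\cP$ be the set of pairs that are contained in some $C_M$ but in no member of $\cT$. Define
\[
\Lambda=\gamma n-|\cP|,\qquad
\lambda_M=\gamma-\binom{|C_M|}2,\qquad
\Omega=\sum_{M\in\cM}\binom{|C_M|}2-|\cP| .
\]
Then
\begin{equation}\label{identity}
\Lambda=\gamma(n-|\cM|)+\sum_{M\in\cM}\lambda_M+\Omega,
\end{equation}
and all three terms on the right are nonnegative. With $a=k\alpha_M$, we have $\lambda_M=a(2k-a-1)/2$, and hence
\begin{equation}\label{lambda}
\lambda_M\geq k\alpha_M\,(k-1)\Bigl(1-\frac{\alpha_M}2\Bigr)\geq\gamma\alpha_M .
\end{equation}

\begin{claim}\label{edges}
$e\leq\gamma n-\Lambda+11kn$.
\end{claim}
\begin{proof}
Every vertex of $U$ has degree less than $2k$, so at most $2kn$ edges meet $U$. The members of $\cT$ contain at most $(3n/k)\cdot 2k^2=6kn$ pairs, and $|E_r|\leq 3kn$. Any other edge has both ends in $H$ and is covered by a member of $\cL_r$ contained in some $M\in\cM$. It lies in $N[M]\cap H=C_M$, and so it belongs to $\cP$.
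\end{proof}

\begin{claim}\label{singletons}
$\sum_{v\in D}(1-\alpha_v)^2\geq n-2\Lambda/\gamma$.
\end{claim}
\begin{proof}
From $n\geq|D|+2(|\cM|-|D|)$ we get $|D|\geq n-2(n-|\cM|)$. Therefore
\[
\sum_{v\in D}(1-\alpha_v)^2\geq|D|-2\sum_{M\in\cM}\alpha_M
\geq n-2\Bigl(n-|\cM|+\sum_{M\in\cM}\alpha_M\Bigr).
\]
By \eqref{identity} and \eqref{lambda}, the expression in parentheses is at most $\Lambda/\gamma$.
\end{proof}

For each $v\in D$ and each $x\in C_v$ with $vx\notin E_r$, we assign the edge $vx$ to one member of $\cM$ or $\cT$ as follows. Choose $L\in\cL_r$ covering $vx$.
\begin{itemize}
\item If $|L|>k$, assign $vx$ to a set $T\in\cT$ containing $N(L)$. Then $v,x\in T$.
\item If $|L|\leq k$, assign $vx$ to the set $M\in\cM$ containing $L$. Since $\{v\}$ does not cover $vx$, we have $M\neq\{v\}$. Hence $v\in N(M)$ and $x\in C_M$.
\end{itemize}
For $v\in D$ and $X\in\cM\cup\cT$, let $B(v,X)$ be the set of vertices $x$ such that $vx$ is assigned to $X$, and let $b(v,X)=|B(v,X)|$. Put $\alpha_T=1$ for $T\in\cT$, and define
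\[
\theta(v,X)=\frac{1+\alpha_X-\alpha_v}{2}\in[0,1].
\]
Below, $\sum_{v,X}$ denotes summation over all $(v,X)$ with $b(v,X)\geq 1$.

\begin{claim}\label{overlap}
$\sum_{v,X}\theta(v,X)\binom{b(v,X)}2\leq\Omega$.
\end{claim}
\begin{proof}
We compare the contributions of a pair $\pi\subseteq H$ to the two sides. Let $\cM_\pi=\{M\in\cM:\pi\subseteq C_M\}$ and $\mu=|\cM_\pi|$. The pair $\pi$ contributes $\mu-1$ to $\Omega$ if $\pi\in\cP$, and $\mu$ otherwise. To the left side it contributes one term $\theta(v,X)\leq 1$ for each $(v,X)$ with $\pi\subseteq B(v,X)$. Each $v$ gives at most one such term, and it gives one only if $\{v\}\in\cM_\pi$. So there are at most $\mu$ terms, and we may assume that $\pi\in\cP$ and that there are exactly $\mu$ terms.

Now every member of $\cM_\pi$ is a singleton $\{v\}$, and $\pi\subseteq B(v,X)$ for a unique $X$. As $\pi\in\cP$, we have $X\notin\cT$, and so $X\in\cM_\pi\setminus\{\{v\}\}$. The map $\{v\}\mapsto X$ of $\cM_\pi$ into itself has no fixed point, so it has a cycle of some length $\ell\geq 2$. Along this cycle the differences $\alpha_X-\alpha_v$ cancel, and the corresponding terms sum to $\ell/2\leq\ell-1$. The remaining terms sum to at most $\mu-\ell$. Thus $\pi$ contributes at most $\mu-1$ to the left side.
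\end{proof}

\begin{claim}\label{loss}
$\Lambda\geq kn(\sqrt{k-1}-9)$.
\end{claim}
\begin{proof}
Put $\sigma=\sqrt{k-1}$. For $M\in\cM$, at most $|N(M)\cap U|=k\alpha_M$ vertices $v$ satisfy $b(v,M)\geq 1$. At most $\sum_{T\in\cT}|T|\leq 6n$ choices of $(v,T)$ with $T\in\cT$ satisfy $b(v,T)\geq 1$. Hence \eqref{lambda} gives
\[
\sum_{v,X}\sigma^2\Bigl(1-\frac{\alpha_X}2\Bigr)\leq\sum_{M\in\cM}\lambda_M+3kn .
\]
Together with Claim \ref{overlap} and \eqref{identity}, this yields
\begin{equation}\label{sum}
\sum_{v,X}\left(\sigma^2\Bigl(1-\frac{\alpha_X}2\Bigr)+\theta(v,X)\binom{b(v,X)}2\right)\leq\Lambda+3kn .
\end{equation}
Consider one term of this sum, and write $b=b(v,X)$ and $\theta=\theta(v,X)$. Since $(1-\alpha_X/2)(1+\alpha_X)\geq 1$, we have
\[
2\theta\Bigl(1-\frac{\alpha_X}2\Bigr)\geq 1-\alpha_v\geq(1-\alpha_v)^2 .
\]
By the inequality of arithmetic and geometric means,
\[
\sigma^2\Bigl(1-\frac{\alpha_X}2\Bigr)+\frac{\theta b^2}2-\frac{\theta b}2
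\geq\sigma b\sqrt{2\theta\Bigl(1-\frac{\alpha_X}2\Bigr)}-\frac b2
\geq\sigma b(1-\alpha_v)-\frac b2 .
\]
For $v\in D$, we have $\sum_Xb(v,X)=k(1-\alpha_v)-\varepsilon_v$, where $\varepsilon_v$ is the number of edges of $E_r$ between $v$ and $H$. By \eqref{root}, $\sum_v\varepsilon_v\leq 3n$. So \eqref{sum} and Claim \ref{singletons} imply
\[
\Lambda+3kn\geq\sigma\Bigl(k\sum_{v\in D}(1-\alpha_v)^2-3n\Bigr)-\frac{kn}2
\geq\sigma kn-\frac{2\sigma k}{\gamma}\Lambda-3\sigma n-\frac{kn}2 .
\]
Here $2\sigma k/\gamma=4/\sigma$ and $\sigma\leq k/2$. Thus $\Lambda(1+4/\sigma)\geq kn(\sigma-5)$, and
\[
\Lambda\geq kn\,\frac{\sigma(\sigma-5)}{\sigma+4}\geq kn(\sigma-9).\qedhere
\]
\end{proof}

Claims \ref{edges} and \ref{loss}, with $\sqrt{k-1}\geq\sqrt k-1/2$, give
\[
\frac{2e}n\leq k(k-1)-2k(\sqrt{k-1}-9)+22k\leq k^2-2k^{3/2}+40k .
\]
This proves Proposition \ref{upper}.
\end{proof}

For the lower bound, we build a graph in which almost every vertex has degree $k$ and has about $\sqrt k/2$ neighbors of degree $k$. This is the choice for which the estimates in Claim \ref{loss} are nearly tight.

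\begin{proposition}\label{lower}
For $k\geq 100$, there are arbitrarily large contraction-critical $k$-connected graphs of average degree greater than $k^2-2k^{3/2}$.
\end{proposition}
\begin{proof}
Choose an odd integer $d$ with $|2d-\sqrt k|\leq 2$. Then $d\geq 5$. Write $k-d=qd+\rho$ with $0\leq\rho<d$. Since $d+1$ is even, the edges of the complete graph on $[d+1]$ can be partitioned into $d$ perfect matchings. Take pairwise disjoint sets $B_{ij}=B_{ji}$, one for each edge $ij$, where $|B_{ij}|=q+1$ for the edges in $\rho$ of the matchings and $|B_{ij}|=q$ for the others. Let
\[
C_i=\bigcup_{j\neq i}B_{ij},\qquad C=\bigcup_{i=1}^{d+1}C_i .
\]
Then $|C_i|=k-d$ and $|C|=(d+1)(k-d)/2\geq k$.

Let $Z=\{z_1,\dots,z_{d+1}\}$ be a set of new vertices. Let $J$ be the graph on $C\cup Z$ that is the union of the complete graph on $Z$ and the complete graphs on $C_i\cup\{z_i\}$ for $i\in[d+1]$. Each $z_i$ has degree $k$ in $J$.

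\begin{claim}\label{Jconn}
$J$ is $k$-connected.
\end{claim}
\begin{proof}
Suppose that $J-S$ is disconnected. As $Z$ is a clique, some component $X$ of $J-S$ is contained in $C$. Let $I=\{i:X\cap C_i\neq\emptyset\}$. Each vertex of $C$ lies in two of the sets $C_i$, so $|I|\geq 2$. For $i\in I$, the clique $C_i\cup\{z_i\}$ is contained in $X\cup S$. Since $X\cup S\neq V(J)$, it follows that $|I|\leq d$. Moreover, $z_i\in S$ for $i\in I$, and $B_{ij}\subseteq S$ whenever $i\in I$ and $j\notin I$.

If $|I|=d$, then $|S|\geq d+(k-d)=k$. If $2\leq|I|\leq d-1$, then
\[
|S|\geq|I|(d+1-|I|)q\geq 2(d-1)q\geq\tfrac85\,qd>\tfrac85(k-2d)\geq\tfrac85(k-\sqrt k-2)\geq k.\qedhere
\]
\end{proof}

For a prime $p\geq|C|$, let $G_p$ be the $k$-connected graph obtained from $J$ and $C$ by Lemma \ref{glue}. Every copy of a vertex $z_i$ has degree $k$ in $G_p$, so its neighborhood is a $k$-cutset of $G_p$. Each edge of $J$ lies in such a neighborhood:
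\begin{itemize}
\item an edge inside $C_i$ lies in $N(z_i)$;
\item an edge $z_ix$ with $x\in B_{ij}$ lies in $N(z_j)$;
\item an edge $z_iz_j$ lies in $N(z_l)$ for any $l\notin\{i,j\}$.
\end{itemize}
Hence $G_p$ is contraction-critical.

The graph $G_p$ has $p^2|E(J)|$ edges and $p^2(d+1)+p|C|$ vertices. Its average degree therefore tends to $2|E(J)|/(d+1)$ as $p\to\infty$. Since $C_i\cap C_j=B_{ij}$,
\[
|E(J)|=\binom{d+1}2+(d+1)(k-d)+(d+1)\binom{k-d}2-\sum_{i<j}\binom{|B_{ij}|}2 .
\]
Using $|B_{ij}|\leq q+1\leq k/d$, we obtain
\[
\frac{2|E(J)|}{d+1}\geq(k-d)^2+k-\frac{k^2}{2d}
=k^2-2k^{3/2}+d^2+k-\frac{k}{2d}\bigl(2d-\sqrt k\bigr)^2 .
\]
The term subtracted at the end is at most $2k/d<k$. So $G_p$ has average degree greater than $k^2-2k^{3/2}$ for all sufficiently large primes $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The upper bound is Proposition \ref{upper}, and the lower bound follows from Proposition \ref{lower}.
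\end{proof}

\begin{thebibliography}{99}

\bibitem{Bondy} J.A. Bondy and U.S.R. Murty, Graph Theory, Springer, New York, 2008.

\bibitem{Egawa} Y. Egawa, Contractible edges in $n$-connected graphs with minimum degree greater than or equal to $[5n/4]$, Graphs Combin. 7 (1991) 15--21.

\bibitem{EOSY} Y. Egawa, K. Ota, A. Saito and X. Yu, Non-contractible edges in a $3$-connected graph, Combinatorica 15 (1995) 357--364.

\bibitem{Fontet} M. Fontet, Graphes $4$-essentiels, C. R. Acad. Sci. Paris S\'er. A 287 (1978) 289--290.

\bibitem{Jain} K. Jain, A factor $2$ approximation algorithm for the generalized Steiner network problem, Combinatorica 21 (2001) 39--60.

\bibitem{Kriesell} M. Kriesell, Average degree and contractibility, J. Graph Theory 51 (2006) 205--224.

\bibitem{Survey} M. Kriesell, Minimal connectivity, in: L.W. Beineke and R.J. Wilson (Eds.), Topics in Structural Graph Theory, Cambridge University Press, 2013; arXiv:1101.2357.

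\bibitem{Ma} M. Ma, Q. Liu, L. Zhang and Y. Hong, Connectivity keeping pendant extensions of paths in $k$-connected triangle-free graphs, arXiv:2610.20101 (2026).

\bibitem{Mader} W. Mader, Generalizations of critical connectivity of graphs, Discrete Math. 72 (1988) 267--283.

\bibitem{Martinov} N. Martinov, Uncontractable $4$-connected graphs, J. Graph Theory 6 (1982) 343--344.

\bibitem{Thomassen} C. Thomassen, Nonseparating cycles in $k$-connected graphs, J. Graph Theory 5 (1981) 351--354.

\bibitem{Tutte} W.T. Tutte, A theory of $3$-connected graphs, Indag. Math. 23 (1961) 441--455.

\end{thebibliography}
\end{document}
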